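\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\er}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\divo}{\operatorname{div}}
\newcommand{\M}{\mathsf M}
\newcommand{\dd}{\mathsf d}
\newcommand{\F}{\mathcal F}
\newcommand{\Nik}{\mathcal N}

\title[Endpoint estimates and measure data]{Endpoint Calder\'on-Zygmund estimates for elliptic problems with measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Dirichlet problems $-\divo a(x,Du)=\mu$ of $p$-Laplace type with a finite measure as datum. We prove that the fractional differentiability exponents for $Du$ found by Mingione, so far known up to an arbitrarily small loss, are attained in the Nikolskii scale. The estimates hold for every $p>1$, up to the boundary of an arbitrary bounded open set, and with the optimal H\"older exponent for the coefficients. In the borderline case of one full derivative the flux belongs to the Besov space $B^1_{1,\infty}$ if $\partial_z a$ has a scale invariant Dini modulus of continuity. This fails for every modulus which is not Dini.
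\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and results}

The subject of this paper is the Dirichlet problem
\begin{equation}\label{Dir}
\begin{cases}
-\divo a(x,Du)=\mu & \text{in }\Omega,\\
u=0 & \text{on }\partial\Omega ,
\end{cases}
\end{equation}
where $\Omega\subset\er^n$, $n\ge2$, is any bounded open set and $\mu$ is a finite signed Radon measure. Given $1<p<\infty$, $s\ge0$ and $0<\nu\le L$, we require that
\begin{equation}\label{asp}
\begin{cases}
\langle a(x,z_2)-a(x,z_1),z_2-z_1\rangle\ge\nu(s^2+|z_1|^2+|z_2|^2)^{\frac{p-2}2}|z_2-z_1|^2,\\
|a(x,z_2)-a(x,z_1)|\le L(s^2+|z_1|^2+|z_2|^2)^{\frac{p-2}2}|z_2-z_1|,\\
|a(x,0)|\le Ls^{p-1}
\end{cases}
\end{equation}
for $x\in\Omega$ and $z_1\ne z_2$, and that, for some $\alpha\in(0,1]$,
\begin{equation}\label{hol}
|a(x,z)-a(y,z)|\le L|x-y|^\alpha(s+|z|)^{p-1}\qquad\text{for all }x,y\in\Omega,\ z\in\er^n .
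\end{equation}
When $\alpha<1$ we also assume $a(x,0)=0$. This is automatic for $s=0$, and it is used only to reach the boundary. The model is $a(x,z)=c(x)(s^2+|z|^2)^{(p-2)/2}z$.

Let $T_k(t):=\max\{-k,\min\{k,t\}\}$. If $T_k(u)\in W^{1,p}_0(\Omega)$ for all $k>0$, then $Du$ is defined, as in \cite{B6}, by $Du=DT_k(u)$ on $\{|u|<k\}$.

\begin{definition}\label{sola}
A function $u:\Omega\to\er$ with $T_k(u)\in W^{1,p}_0(\Omega)$ for all $k>0$ is a \emph{SOLA} (solution obtained as limit of approximations) to \eqref{Dir} if there are $u_j\in W^{1,p}_0(\Omega)$ such that $u_j\to u$ and $Du_j\to Du$ a.e., and the distributions $\mu_j:=-\divo a(x,Du_j)$ are measures with $\mu_j\to\mu$ in $\mathcal D'(\Omega)$ and $\limsup_j|\mu_j|(\Omega)\le|\mu|(\Omega)$.
\end{definition}

Such solutions go back to Boccardo \& Gallou\"et \cite{BG}. They always exist and solve the equation in the sense of distributions; see also Section \ref{secapp}. The renormalized solutions of \cite{DMOP} are SOLA, with $u_j=T_j(u)$. Set
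\[
b:=\frac{n(p-1)}{n-1},\qquad \sigma(q):=n\Big(1-\frac qb\Big)\in(0,1]\quad\text{for }\ p-1\le q<b .
\]
The main theorem of Mingione's paper \cite[Theorem 1.1]{M} states that for $2\le p\le n$ and $\alpha=1$ there is a SOLA with
\begin{equation}\label{min}
Du\in W^{\frac{\sigma(q)-\ep}{q},q}_{\rm loc}(\Omega)\qquad\text{for every }\ep\in(0,\sigma(q)),\quad p-1\le q<b .
\end{equation}
For vector fields independent of $x$, Avelin \& Kuusi \& Mingione \cite{AKM} later proved that $a(Du)\in W^{1-\ep,1}_{\rm loc}$ when $p>2-1/n$. A global version, with powers of the distance to the boundary of a smooth domain as weights, is in \cite{TN}. Besov estimates in the plane for data in divergence form are in \cite{BDW}. Very recently De Filippis \& Kuusi \& Mingione \cite{DKM} showed, for all $p>1$, that the approximate derivative of $a(Du)$ is locally in weak-$L^1$. They also obtained Sobolev regularity of $a(Du)$ for data in $L\log L$ and in Lebesgue spaces \cite{DKM,DKM2}, extending the $L^2$ theory of Cianchi \& Maz'ya \cite{CM}.

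An approximate derivative does not control finite differences, as it does not see jumps. To our knowledge, for general measures the loss of $\ep$ in \eqref{min} has remained. The fundamental solution shows that $\ep=0$ is impossible in the Sobolev scale. It does not rule out the Nikolskii spaces $\Nik^{d,q}=B^d_{q,\infty}$, $0<d<1$, which consist of those $f\in L^q$ such that $\|\tau_hf\|_{L^q}\le c|h|^d$. Here and below
\[
\tau_hf(x):=f(x+h)-f(x),\qquad \tau^2_hf(x):=f(x+h)-2f(x)+f(x-h).
\]

In Theorems \ref{main}--\ref{zyg}, $u$ is any SOLA to \eqref{Dir} under the assumptions above, $Du$ is extended by zero to $\er^n$, $0<|h|\le1$, and
\[
\M:=|\mu|(\Omega)+s^{p-1}.
\]
The constants $c$ depend only on $n,p,\nu,L,\alpha$, on $\operatorname{diam}\Omega$, and on the exponents $q,\beta$ where these appear.

\subsection{The limiting exponent}

\begin{theorem}[Endpoint Calder\'on-Zygmund estimate]\label{main}
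Let $1<p<\infty$ and $p-1\le q<b$, with $\sigma(q)<q$ and $\alpha\ge\sigma(q)/q$. Then $Du\in\Nik^{\sigma(q)/q,q}(\er^n)$ and
\begin{equation}\label{mainest}
\int_{\er^n}|Du(x+h)-Du(x)|^q\,dx\le c\,\M^{\frac q{p-1}}|h|^{\sigma(q)} .
\end{equation}
In particular $Du\in\Nik^{\frac1{p-1},p-1}(\er^n)$ if $p>2$ and $\alpha\ge1/(p-1)$. If $\sigma(q)=q$ and $\alpha=1$, then \eqref{mainest} holds with the additional factor $\log(2/|h|)$.
\end{theorem}

For $p\ge2$ the condition $\sigma(q)<q$ excludes only $(p,q)=(2,1)$, which is covered by the last assertion. Hence Theorem \ref{main} contains \eqref{min}. For $p<2$ the condition reads $q>n(p-1)/(n+p-2)$, and values $q<1$ are allowed. The power of $|h|$, the logarithm, the condition $\sigma(q)<q$ and the lower bound on $\alpha$ are all sharp; see Section \ref{secsharp}.

Theorem \ref{main} is the case $\beta=1$ of a result for the non-linear quantities
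\[
V_\beta(z):=(s^2+|z|^2)^{\frac{\beta-1}2}z,\qquad\beta>0 .
\]

\begin{theorem}[Non-linear endpoint estimates]\label{nonlin}
Let $p-1\le q<b$ and $\beta>0$, and assume that $d:=\beta\sigma(q)/q\le\alpha$. If $d<1$, then
\begin{equation}\label{nonlinest}
\int_{\er^n}|\tau_hV_\beta(Du)|^{q/\beta}\,dx\le c\,\M^{\frac q{p-1}}|h|^{\sigma(q)} .
\end{equation}
If $d=1$, then \eqref{nonlinest} holds with the additional factor $\log(2/|h|)$.
\end{theorem}

For $q=p-1$ and $\beta<p-1$ this is the endpoint of \cite[Theorem 1.3]{M}, where $\beta=p/2$, and of the inclusions proposed in \cite[Section 11.2]{M}. For Lipschitz coefficients all these estimates come from a single inequality of weak type. Put
\[
S(z_1,z_2):=s+|z_1|+|z_2|,\qquad \rho(z_1,z_2):=\frac{|z_1-z_2|}{S(z_1,z_2)}\in[0,1],
\]
with $0/0:=0$. Let $S_h(x)$ and $\rho_h(x)$ be their values at $(Du(x),Du(x+h))$.

\begin{theorem}[Weak type estimate for relative oscillations]\label{weak}
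If $\alpha=1$, then
\begin{equation}\label{weakest}
\int_{\{\rho_h>t\}}S_h^{p-1}\,dx\le c\,\M\,\frac{|h|}t\qquad\text{for every }t\in(0,1).
\end{equation}
\end{theorem}

\subsection{One full derivative}
Let $\alpha=1$, and let $A$ be either of the two vector fields
\begin{equation}\label{AA}
A(x,z):=a(x,z)-a(x,0)\qquad\text{or}\qquad A(x,z):=V_{p-1}(z).
\end{equation}
Theorem \ref{nonlin} gives $\|\tau_hA(\cdot,Du)\|_{L^1}\le c\M|h|\log(2/|h|)$, and the logarithm is needed already for the Laplacian. For the Laplacian it disappears on passing to second differences: $Du$ belongs to the space $B^1_{1,\infty}$, defined by $\|\tau_h^2f\|_{L^1}\le c|h|$. Whether this remains true for non-linear equations depends on the regularity of $\partial_za$.

A \emph{modulus} is a concave non-decreasing function $\omega:(0,\infty)\to(0,1]$ with $\omega(1)=1$. We consider vector fields that are $C^1$ in $z$ on $\{s+|z|>0\}$ and satisfy
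\begin{equation}\label{om}
|\partial_za(x,z)-\partial_za(x,\xi)|\le L(s+|\xi|)^{p-2}\,\omega\Big(\frac{|z-\xi|}{s+|\xi|}\Big)\quad\text{if }\ 0<|z-\xi|\le\frac{s+|\xi|}2 .
\end{equation}
The model vector field satisfies \eqref{om} with $\omega(t)=\min\{t,1\}$, hence with every modulus.

\begin{theorem}[Besov-Zygmund regularity]\label{zyg}
Assume $\alpha=1$ and \eqref{om}. Then
\begin{equation}\label{zygest}
\int_{\er^n}|\tau^2_hA(\cdot,Du)|\,dx\le c\,\M\,|h|\Big(1+\int_{|h|}^1\omega(t)\,\frac{dt}t\Big).
\end{equation}
In particular, if $\int_0^1\omega(t)\,dt/t<\infty$, then $A(\cdot,Du)\in B^1_{1,\infty}(\er^n)$, and for $p=2$ we have $Du\in B^1_{1,\infty}(\er^n)$.
\end{theorem}

Thus $|Du|^{p-2}Du\in B^1_{1,\infty}(\er^n)$ for the $p$-Laplacian, for every $p>1$ and every bounded open set. The Dini condition is the exact threshold.

\begin{theorem}[Necessity of the Dini condition]\label{counter}
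Let $n\ge2$, $p>1$, and let $\omega$ be a modulus with $\int_0^1\omega(t)\,dt/t=\infty$. For each of the two choices in \eqref{AA} there are a vector field $a(z)$ satisfying \eqref{asp} and \eqref{om} with $s=0$, and a SOLA in $\Omega=B_1$ whose datum is a multiple of a Dirac mass, such that
\[
\int_{B_{1/2}}|\tau^2_hA(Du)|\,dx\ge\frac{|h|}c\int_{|h|}^1\omega(t)\,\frac{dt}t
\]
along a sequence $h\to0$. In particular $A(Du)$ is not locally in $B^1_{1,\infty}$.
\end{theorem}

\begin{remark}[Local estimates]\label{local}
Let $B_{10R}\Subset\Omega$, $R\le1$ and $|h|\le R/2$. Theorems \ref{main}--\ref{zyg} also hold with the integrals on the left restricted to $B_R$ and with
\[
\M=|\mu|(\overline{B_{10R}})+\frac1R\int_{B_{10R}}(s+|Du|)^{p-1}\,dx .
\]
In this form the constants do not depend on $\Omega$, and $a(x,0)=0$ is never needed.
\end{remark}

\subsection{Techniques}
In \cite{M} an increment $h$ is estimated by comparison on balls whose radius is a power of $|h|$, and the resulting bootstrap approaches the limiting exponent without reaching it. Here the ratio between consecutive scales is fixed, as in Campanato's method. What we iterate are integrals of $S_h^{p-1}\phi(\rho_h)$ with $\phi$ superlinear. They have the homogeneity of the flux, so that the measure enters linearly, while for homogeneous equations they decay faster than $|h|$. They also control the error made in linearizing the equation, and this leads to Theorem \ref{zyg}.

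Several tools are borrowed. The comparison function of Lemma \ref{lusin}, which has a bounded datum and agrees with $u$ off a small set, is the one used in \cite{DKM}. See \cite{OSS} for a related linear obstacle decomposition and \cite{BS} for the underlying $L^1$ estimate. The alternative between degenerate and non-degenerate balls is in the spirit of \cite{AKM,KM}. The test function in Lemma \ref{homog} is of the type used by Damascelli \& Sciunzi \cite{DS}. The boundary is handled by a form of Kato's inequality up to the boundary; see Brezis \& Ponce \cite{BP} for the Laplacian. The arguments rely on truncations, and we make no claim about systems.

Sections 2 and 3 contain preliminary material, and Section 4 the comparison estimates. In Section 5 we prove the a priori estimates, which are transferred to \eqref{Dir} in Section 6. Section 7 contains the examples, including the proof of Theorem \ref{counter}.

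\section{Preliminaries, function spaces}

\subsection{Notation and elementary inequalities}
We write $B_R=B(0,R)$ unless a center is understood. The constants $c$ may change from line to line and never depend on $s$. The notation $c_\theta$ indicates a further dependence on $\theta$, and $\approx$ is a two-sided bound. For every $\beta>0$ we have (see \cite[Lemma 2.1]{H})
\begin{equation}\label{V}
|V_\beta(z_1)-V_\beta(z_2)|\approx S(z_1,z_2)^\beta\rho(z_1,z_2).
\end{equation}
We abbreviate $\dd:=S^{p-1}\rho$. Assumptions \eqref{asp} give $|a(x,z_1)-a(x,z_2)|\le c\,\dd(z_1,z_2)$ and
\begin{gather}
|a(x,z)|\le c(s+|z|)^{p-1},\qquad\langle a(x,z),z\rangle\ge c^{-1}|z|^p-cs^p,\label{coer}\\
|z_1-z_2|^p\le c\langle a(x,z_1)-a(x,z_2),z_1-z_2\rangle+c(s+|z_1|)^p .\label{mono}
\end{gather}
For \eqref{mono}, note that $S(z_1,z_2)\approx|z_1-z_2|$ when $|z_1-z_2|\ge s+|z_1|$. If $u\in W^{1,p}(U)$ and $-\divo a(x,Du)=\mu$ in $\mathcal D'(U)$, then by density
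\begin{equation}\label{test}
\Big|\int_U\langle a(x,Du),D\varphi\rangle\,dx\Big|\le|\mu|(U)\|\varphi\|_{L^\infty}\qquad\text{for }\varphi\in W^{1,p}_0(U)\cap L^\infty(U).
\end{equation}
This is the only way in which the datum will be used.

\begin{lemma}\label{tri}
For all $z_1,z_2,\xi\in\er^n$ there is $i\in\{1,2\}$ such that $S(z_1,z_2)\le6S(z_i,\xi)$ and $\rho(z_1,z_2)\le6\rho(z_i,\xi)$.
\end{lemma}

\begin{proof}
Write $S=S(z_1,z_2)$ and $S_i=S(z_i,\xi)$. We may assume $z_1\ne z_2$ and $|z_1|\ge|z_2|$, so that $S\le2S_1$ and $S_2\le S_1$. If $\rho(z_1,\xi)\ge1/4$, take $i=1$. Otherwise $S_1\le s+2\min\{|z_1|,|\xi|\}+S_1/4$, whence $S_1\le\frac83\min\{S,S_2\}$. Then $S\le\frac{16}3S_i$ and $S_i\le\frac83S$ for both indices, and we choose $i$ with $2|z_i-\xi|\ge|z_1-z_2|$.
\end{proof}

\subsection{Excess functionals}
For $X:U\to\er^n$, $r>0$ and a non-decreasing function $\phi\ge0$ we define
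\[
N_\phi(X;r,U):=r^{-n}\iint_{\{x,y\in U,\ |x-y|<r\}}\big[S^{p-1}\phi(\rho)\big](X(x),X(y))\,dx\,dy .
\]
We write $N_{(\gamma)}$ when $\phi(t)=t^\gamma$, and $N_{>t}$ when $\phi$ is the indicator function of $(t,\infty)$. If $\phi(1)\le1$, then
\begin{equation}\label{triv}
N_\phi(X;r,U)\le c\int_U(s+|X|)^{p-1}\,dx .
\end{equation}
For $1\le\gamma_1\le\gamma_2$, let $\F(\gamma_1,\gamma_2)$ be the class of $\phi:[0,\infty)\to[0,\infty)$ such that $\phi(0)=0$, $\phi(1)=1$, $\phi(t)t^{-\gamma_1}$ is non-decreasing and $\phi(t)t^{-\gamma_2}$ is non-increasing. \emph{Constants will depend on $\phi$ only through $\gamma_1,\gamma_2$.} Such a function is doubling, and $t^{\gamma_2}\le\phi(t)\le t^{\gamma_1}\le t$ on $[0,1]$. By Lemma \ref{tri}, $S^{p-1}\phi(\rho)$, and in particular $\dd$, satisfies the triangle inequality up to a constant. Therefore
\begin{equation}\label{swap}
N_\phi(X;r,U)\le cN_\phi(Y;r,U)+c\int_U\dd(X,Y)\,dx .
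\end{equation}
Second differences will be measured by
\[
E(F;r,U):=r^{-n}\int_U\ \inf_{\ell\ \text{affine}}\|F-\ell\|_{L^1(B(x,r))}\,dx .
\]
We shall also use the classical embedding into Marcinkiewicz spaces \cite{P}
\begin{equation}\label{emb}
\Nik^{1/\gamma,\gamma}(\er^n)\subset L^{\frac{n\gamma}{n-1},\infty}(\er^n),\qquad1<\gamma<\infty .
\end{equation}

\subsection{Technical lemmata}
The first lemma is the truncation argument of \cite{B6,BG}.

\begin{lemma}\label{bg}
Let $B$ be a ball, and let $\zeta\in W^{1,p}(B)$ either belong to $W^{1,p}_0(B)$ or have $0$ as a median. If $\int_B|DT_k(\zeta)|^p\,dx\le Kk$ for all $k\ge1$, then, with $n':=n/(n-1)$,
\[
\int_{\{|D\zeta|>1\}}|D\zeta|^{p-1}\,dx\le c(n,p,B)\,(K+K^{n'}).
\]
\end{lemma}

\begin{proof}
The Sobolev-Poincar\'e inequality $\|T_k(\zeta)\|_{L^{pn'}}\le c\|DT_k(\zeta)\|_{L^p}$ gives $|\{|\zeta|\ge k\}|\le cK^{n'}k^{-n'(p-1)}$. Fix $\delta\in(1/n',1)$. For $t\ge1$, taking $k=t^\delta$ we get
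\[
|\{|D\zeta|>t\}|\le Kt^{-(p-\delta)}+cK^{n'}t^{-\delta n'(p-1)} .
\]
Both $p-\delta$ and $\delta n'(p-1)$ exceed $p-1$, and it remains to integrate in $t$.
\end{proof}

\begin{lemma}\label{iter}
Let $Y(r,R)\ge0$ be defined for $0<r\le1$ and $R_0\le R\le R_0+2$, with $r^nY(r,R)$ non-decreasing in each variable. Let $0<\gamma'<\gamma$, and let $\psi>0$ be such that $\psi(r)r^{-\gamma'}$ is non-increasing on $(0,1]$. Assume that $Y(1,R_0+2)\le c_0\psi(1)$ and that, for every $\vartheta\in(0,1/16)$,
\[
Y(\vartheta r,R)\le c_0\vartheta^\gamma Y(r,R+r)+c_\vartheta\psi(r)\qquad\text{whenever }R+r\le R_0+2 .
\]
Then $Y(r,R_0)\le c\,\psi(r)$, where $c$ depends only on $n,\gamma,\gamma',c_0$ and the constants $c_\vartheta$.
\end{lemma}

\begin{proof}
Fix $\vartheta$ with $c_0\vartheta^{\gamma-\gamma'}\le1/2$. The numbers $y_k:=Y(\vartheta^k,R_0+2\vartheta^k)/\psi(\vartheta^k)$ satisfy $y_{k+1}\le y_k/2+c_\vartheta\vartheta^{-\gamma'}$, so they are bounded. If $\vartheta^{k+1}<r\le\vartheta^k$, then $Y(r,R_0)\le\vartheta^{-n}y_k\psi(\vartheta^k)\le\vartheta^{-n-\gamma'}y_k\psi(r)$.
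\end{proof}

\section{Regularity for problems with bounded data}

We first recall a standard regularization. Mollifying $a$ in $z$ at scale $1/k$ gives vector fields $a_k$ which are smooth in $z$. They satisfy \eqref{asp}--\eqref{hol} with $s+1/k$ in place of $s$ and with constants independent of $k$. For fixed boundary values and a fixed bounded datum, the solutions for $a_k$ converge in $W^{1,p}$ to the solution for $a$, by monotonicity; compare \cite[Lemma 3.2]{M}.

\begin{theorem}\label{reg}
Let $a$ satisfy \eqref{asp}--\eqref{hol} in $B_{R+1}$, $1\le R\le7$, and let $w\in W^{1,p}(B_{R+1})$ solve $-\divo a(x,Dw)=g$ with $|g|\le1$. If $s+\int_{B_{R+1}}|w|^{q_0}\,dx\le K$ for some $q_0>0$, then $\|w\|_{C^{1,\alpha_0}(B_R)}\le c$, where $\alpha_0>0$ and $c$ depend only on $n,p,\nu,L,\alpha,q_0,K$.
\end{theorem}

This is classical. The local bound for $\sup|w|$, and hence for $\|Dw\|_{L^p}$, is De Giorgi's estimate \cite[Chapter 7]{G}. For the gradient estimate see \cite{L}, or \cite[Theorem 1.1]{An}. These references take $a$ of class $C^1$ in $z\ne0$, a qualitative assumption which the regularization above removes.

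\begin{lemma}\label{homog}
Let $a_0(z)$ satisfy \eqref{asp} with $s\le1$, and let $v$ solve $\divo a_0(Dv)=0$ in $B_6$, with $\|v\|_{W^{1,p}(B_6)}\le K$. For $1<\gamma<2$ and $0<\theta<1$ we have
\[
N_{(\gamma)}(Dv;\theta,B_2)\le c(n,p,\nu,L,K,\gamma)\,\theta^\gamma .
\]
\end{lemma}

\begin{proof}
By regularization and Fatou's lemma we may assume that $a_0$ is smooth and $0<s\le2$. By Theorem \ref{reg}, $H:=s+|Dv|\le c$ in $B_5$. Thus $v\in W^{2,2}_{\rm loc}(B_5)$, and $v_i:=D_iv$ solves $\divo(\partial a_0(Dv)Dv_i)=0$. Let $\beta:=(p-1)/\gamma$. Since $p-2\beta<1$, we can fix $\delta\in(0,1)$ with $\delta\ge p-2\beta$. The function $\psi(t):=t(s^2+t^2)^{-\delta/2}$ satisfies
\[
\psi'(t)\ge(1-\delta)(s^2+t^2)^{-\delta/2},\qquad\psi(t)^2/\psi'(t)\le c|t|^{2-\delta}.
\]
Test with $\eta^2\psi(v_i)$, where $\eta$ is a cut-off function between $B_2$ and $B_3$. Young's inequality gives
\[
\int\eta^2H^{p-2}\psi'(v_i)|Dv_i|^2\,dx\le c\int|D\eta|^2H^{p-2}\frac{\psi(v_i)^2}{\psi'(v_i)}\,dx\le c\int_{B_3}H^{p-\delta}\,dx\le c .
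\]
Summing over $i$, and using that $2\beta-2\ge p-2-\delta$ and $H\le c$, we obtain
\[
\int_{B_2}|DV_\beta(Dv)|^2\,dx\le c\int_{B_2}H^{p-2-\delta}|D^2v|^2\,dx\le c .
\]
The lemma follows, because $\gamma<2$ and $S^{p-1}\rho^\gamma\approx|V_\beta(z_1)-V_\beta(z_2)|^\gamma$ by \eqref{V}.
\end{proof}

\begin{lemma}\label{diffq}
Let $\tilde a(x,z)$ satisfy the first two conditions in \eqref{asp} with $p=2$, and let $|\tilde a(x,z)-\tilde a(y,z)|\le L\kappa|x-y|^\alpha$. If $w\in W^{1,2}(B_5)$ solves $-\divo\tilde a(x,Dw)=g\in L^2(B_5)$, then for all $\xi\in\er^n$ and $|h|\le1$
\[
\int_{B_2}|\tau_hDw|^2\,dx\le c|h|^2\int_{B_5}(|Dw-\xi|^2+g^2)\,dx+c\kappa^2|h|^{2\alpha}.
\]
\end{lemma}

\begin{proof}
Let $\zeta:=\tau_h(w-\langle\xi,x\rangle)$ and let $\eta$ be as above. Testing with $\tau_{-h}(\eta^2\zeta)$ yields
\[
\int\eta^2|D\zeta|^2\,dx\le c\int\eta|D\eta||\zeta||D\zeta|\,dx+c\big(\kappa|h|^\alpha+|h|\|g\|_{L^2}\big)\|D(\eta^2\zeta)\|_{L^2}.
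\]
Now use Young's inequality and $\|\zeta\|_{L^2(B_3)}\le|h|\|Dw-\xi\|_{L^2(B_5)}$.
\end{proof}

\section{Comparison estimates}\label{seccomp}

In this section we work at unit scale. The vector field $a$ satisfies \eqref{asp} in $B_8$, and \eqref{hol} with $L\kappa$ in place of $L$, where $0<\kappa\le1$. The function $u\in W^{1,p}(B_8)$ solves $-\divo a(x,Du)=\mu$ and is normalized by
\begin{equation}\label{norm}
\frac1{|B_8|}\int_{B_8}(s+|Du|)^{p-1}\,dx=1 .
\end{equation}
In particular $s\le1$. We set
\[
m:=|\mu|(B_8),\qquad e:=N_{(1)}(Du;16,B_8),\qquad\Lambda:=e+m+\kappa .
\]

\begin{lemma}\label{lusin}
Let $0<\lambda\le1$ and $m\le\lambda|B_1|$. There is a function $w$ such that
\[
-\divo a(x,Dw)=g\ \text{ in }B_6,\quad|g|\le\lambda,\quad\|g\|_{L^1(B_6)}\le m,\quad\|w\|_{C^{1,\alpha_0}(B_6)}\le c,
\]
and the set $G:=B_6\cap\{u\ne w\}$ satisfies
\begin{equation}\label{bad}
\int_G(1+|Du|)^{p-1}\,dx\le c\,m/\lambda .
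\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: Construction.} For $\ep>0$, monotone operator theory provides $w_\ep\in u+W^{1,p}_0(B_7)$ with
\[
-\divo a(x,Dw_\ep)=g_\ep:=\lambda T_\ep(u-w_\ep)/\ep .
\]
Testing both equations with $T_k(u-w_\ep)$ we get, by \eqref{test},
\[
\int_{\{|u-w_\ep|<k\}}\langle a(x,Du)-a(x,Dw_\ep),Du-Dw_\ep\rangle\,dx+\int_{B_7}g_\ep T_k(u-w_\ep)\,dx\le km .
\]
Both terms are non-negative. Dividing by $k$ and letting $k\to0$ gives $\|g_\ep\|_{L^1}\le m$. Along a sequence $\ep\to0$ we have $g_\ep\to g$ weakly$^*$ in $L^\infty$, hence strongly in $W^{-1,p'}(B_7)$. So $w_\ep\to w$ in $W^{1,p}$ and a.e., where $w\in u+W^{1,p}_0(B_7)$ solves the equation with datum $g$. Clearly $|g|\le\lambda$ and $\|g\|_{L^1}\le m$. Moreover $|g|=\lambda$ a.e.\ on $\{u\ne w\}$. Therefore
\begin{equation}\label{obst}
|\{u\ne w\}|\le\frac m\lambda,\qquad\int_{\{|u-w|<k\}}\langle a(x,Du)-a(x,Dw),Du-Dw\rangle\,dx\le km .
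\end{equation}

\emph{Step 2: Bound for $w$.} Subtracting a constant, we assume that $0$ is a median of $u$ in $B_7$. Let $k\ge1$. Use \eqref{test} with $\eta T_k(u)$, where $\eta$ is a cut-off function between $B_7$ and $B_8$. By \eqref{coer}, \eqref{norm} and Poincar\'e's inequality,
\begin{equation}\label{trunc}
\int_{B_7}|DT_k(u)|^p\,dx\le ck,\qquad|B_7\cap\{|u|>k\}|\le ck^{1-p}.
\end{equation}
Consider $\zeta:=\min\{|u-w|,k,(2k-|u|)_+\}\in W^{1,p}_0(B_7)$. We have
\[
|D\zeta|\le|Du-Dw|\,\mathbf 1_{\{|u-w|<k,\ |u|<2k\}}+|DT_{2k}(u)| .
\]
Hence \eqref{mono} with $z_1=Du$, \eqref{obst} and \eqref{trunc} give $\int|D\zeta|^p\,dx\le ck$. Since $\zeta=k$ on $\{|u|\le k,\ |w|\ge2k\}$, this set has measure at most $ck^{1-p}$ by Poincar\'e's inequality. It follows that $|\{|w|\ge2k\}|\le ck^{1-p}$, so that $\int_{B_7}|w|^{(p-1)/2}\,dx\le c$. Theorem \ref{reg} bounds $w$ in $C^{1,\alpha_0}(B_6)$. The subtracted constant is harmless, as only $Du$ appears in what follows.

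\emph{Step 3: The exceptional set.} Now use \eqref{mono} with $z_1=Dw$. As $Du=Dw$ a.e.\ in $B_6\setminus G$, \eqref{obst} gives
\[
\int_{B_6}|DT_k(u-w)|^p\,dx\le ckm+c|G|\le ckm/\lambda\qquad\text{for }k\ge1 .
\]
Since $|G|\le|B_1|$, the function $u-w$ has median $0$ in $B_6$. Lemma \ref{bg}, the bound for $|G|$ and the bound for $Dw$ yield \eqref{bad}.
\end{proof}

The next estimate will be used when the excess $e$ is not small.

\begin{lemma}\label{deg}
Let $\delta:=\min\{1/2,(p-1)/p\}$. For $1<\gamma<2$ and $0<\theta<1$,
\[
N_{(\gamma)}(Du;\theta,B_2)\le c\,\theta^\gamma+c(m+\kappa)^{\delta/2}.
\]
\end{lemma}

\begin{proof}
By \eqref{triv} we may assume that $\lambda:=(m+\kappa)^{1/2}\le\min\{1,|B_1|\}$. Take $w$ from Lemma \ref{lusin}, so that $\int_{B_6}\dd(Du,Dw)\,dx\le c\lambda$. Let $v\in w+W^{1,p}_0(B_6)$ solve $\divo a(0,Dv)=0$. By \eqref{coer}, $\|v\|_{W^{1,p}(B_6)}\le c$. Testing with $w-v$,
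\begin{align*}
\int_{B_6}[S^p\rho^2](Dw,Dv)\,dx&\le c\int_{B_6}\big[\langle a(0,Dw)-a(x,Dw),Dw-Dv\rangle+g(w-v)\big]\,dx\\
&\le c(\kappa+\lambda)\le c\lambda .
\end{align*}
In $B_5$ both gradients are bounded, by Theorem \ref{reg}, so $\dd\le c(S^p\rho^2)^\delta$ there. Consequently $\int_{B_5}\dd(Du,Dv)\,dx\le c\lambda^\delta$. We conclude by \eqref{swap} and Lemma \ref{homog}.
\end{proof}

When the excess is small, the comparison error is linear in $m$.

\begin{lemma}\label{nondeg}
There is $\ep_0\equiv\ep_0(n,p,\nu,L,\alpha)\in(0,\min\{1,|B_1|\})$ with the following property. Let $\Lambda\le\ep_0$, and let $w$ be given by Lemma \ref{lusin} with $\lambda=1$. There are $\xi\in\er^n$ with $3/4\le s+|\xi|\le5/4$ and a solution $v$ to $\divo a(x,Dv)=0$ in $B_5$ such that
\begin{gather}
|Dw-\xi|\le1/4\quad\text{and}\quad|Dv-\xi|\le c\Lambda\le1/4\qquad\text{in }B_5,\label{nd1}\\
\int_{B_5}\dd(Du,Dv)\,dx\le cm,\label{nd2}
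\end{gather}
and, for $|h|\le1$,
\begin{align}
\int_{B_2}|\tau_hDv|^2\,dx&\le c|h|^2\Lambda^2+c\kappa^2,\label{nd3}\\
\int_{B_2}|\tau_hDw|^2\,dx&\le c|h|^2(\Lambda^2+m)+c\kappa^2|h|^{2\alpha}.\label{nd4}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: $Dw$ is almost constant.} We have $|(s+|z_1|)^{p-1}-(s+|z_2|)^{p-1}|\le c\,\dd(z_1,z_2)$. Hence \eqref{norm} gives $\int_{B_8}|(s+|Du|)^{p-1}-1|\,dx\le ce$, and then \eqref{bad} gives
\[
\int_{B_6}\big|(s+|Dw|)^{p-1}-1\big|\,dx\le c\Lambda .
\]
The integrand has a fixed modulus of continuity in $B_6$. So for $\ep_0$ small, $7/8\le s+|Dw|\le9/8$ in $B_6$. Then $\dd(Dw(x),Dw(y))\approx|Dw(x)-Dw(y)|$. Let $\xi$ be the average of $Dw$ on $B_6$. By the definition of $e$ and \eqref{bad},
\begin{equation}\label{wxi}
\|Dw-\xi\|_{L^1(B_6)}\le c\Lambda .
\end{equation}
Decreasing $\ep_0$, we get in the same way $|Dw-\xi|\le1/8$ in $B_6$, and thus the bounds for $s+|\xi|$.

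\emph{Step 2: A uniformly elliptic problem.} Let $\pi$ be the projection onto the closed ball $\overline{B(\xi,1/4)}$, on which $1/2\le s+|z|\le3/2$. Put
\[
\tilde a(x,z):=a(x,\pi z)+c_*(z-\pi z).
\]
Write $z_1-z_2=P+Q$ with $P=\pi z_1-\pi z_2$. Then $\langle P,Q\rangle\ge0$, so that
\[
\langle\tilde a(x,z_1)-\tilde a(x,z_2),z_1-z_2\rangle\ge c^{-1}|P|^2-c|P||Q|+c_*|Q|^2 .
\]
For $c_*\equiv c_*(p,\nu,L)$ large, $\tilde a$ is therefore as in Lemma \ref{diffq}, with new structure constants. Moreover $-\divo\tilde a(x,Dw)=g$. Let $v\in w+W^{1,2}_0(B_6)$ solve $\divo\tilde a(x,Dv)=0$. Testing with $T_k(w-v)$ gives $\int|DT_k(w-v)|^2\,dx\le ckm$ for all $k>0$. We apply Lemma \ref{bg}, with $p=2$, to $(w-v)/m$ (if $m=0$, then $v=w$), and we also test with $w-v$. This yields
\begin{equation}\label{wv}
\|Dw-Dv\|_{L^1(B_6)}\le cm,\qquad\|Dw-Dv\|_{L^2(B_6)}^2\le c\|g\|_{L^2(B_6)}^2\le cm .
\end{equation}

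\emph{Step 3: Conclusion.} By \eqref{wxi} and \eqref{wv} there is an affine function $\ell$ with $D\ell=\xi$ and $\|v-\ell\|_{L^1(B_6)}\le c\Lambda$. The function $(v-\ell)/\Lambda$ solves the homogeneous equation with vector field $[\tilde a(x,\xi+\Lambda z)-\tilde a(0,\xi)]/\Lambda$. As $\kappa\le\Lambda$, this field satisfies \eqref{asp}--\eqref{hol} with $p=2$, $s=1$ and controlled constants. Theorem \ref{reg} gives $|Dv-\xi|\le c\Lambda$ in $B_5$. A last reduction of $\ep_0$ yields \eqref{nd1}, and then $\tilde a(x,Dv)=a(x,Dv)$ in $B_5$.

On $B_5\setminus G$ we have $\dd(Du,Dv)\approx|Dw-Dv|$, while $\dd(Du,Dv)\le c(1+|Du|)^{p-1}$ on $B_5\cap G$. So \eqref{nd2} follows from \eqref{wv} and \eqref{bad}. Finally, \eqref{nd3} and \eqref{nd4} follow from Lemma \ref{diffq}, since $\|Dw-\xi\|^2_{L^2(B_5)}\le c(\Lambda^2+m)$ by \eqref{nd1} and \eqref{wv}.
\end{proof}

\section{A priori estimates}

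\subsection{Decay at unit scale}
We remain in the setting of Section \ref{seccomp}. For every $\phi\in\F(\gamma_1,\gamma_2)$,
\begin{equation}\label{jensen}
\phi(e)\le cN_\phi(Du;16,B_8).
\end{equation}
Indeed, by \eqref{norm} the measure $16^{-n}S^{p-1}\,dx\,dy$ on $B_8\times B_8$ has mass $Z\approx1$. The pairs with $\rho\ge e/(2Z)$ contribute at least $e/2$ to $e$. Since $\phi(t)/t$ is non-decreasing, $N_\phi(Du;16,B_8)\ge Z\phi(e/(2Z))$.

\begin{lemma}\label{decay}
Let $0<\theta<1$.
\begin{enumerate}
\item[(i)] If $\phi\in\F(\gamma_1,\gamma_2)$ with $1<\gamma_1<2$, then
\[
N_\phi(Du;\theta,B_2)\le c\,\theta^{\gamma_1}N_\phi(Du;16,B_8)+c_\theta\,[m+\phi(\kappa)].
\]
\item[(ii)] If $\alpha=1$, then
\[
N_{>\theta}(Du;\theta,B_2)\le c\,[N_{(3/2)}(Du;16,B_8)+m+\kappa].
\]
\item[(iii)] Assume $\alpha=1$ and \eqref{om}. With $F:=A(\cdot,Du)$ and $\hat\omega(t):=t\omega(t)$,
\[
E(F;\theta,B_1)\le c\,\theta^2\inf_{\ell\ \rm affine}\|F-\ell\|_{L^1(B_8)}+c\,[N_{\hat\omega}(Du;16,B_8)+m+\kappa].
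\]
\end{enumerate}
The constants denoted by $c$ do not depend on $\theta$.
\end{lemma}

\begin{proof}
By \eqref{triv} and \eqref{norm}, the three left-hand sides are bounded by a constant.

(i) Suppose first that $\Lambda>\ep_0$. If $m+\kappa\ge\min\{\ep_0/2,\theta^{4/\delta}\}$, with $\delta$ as in Lemma \ref{deg}, then $m+\phi(\kappa)\ge1/c_\theta$ and there is nothing to prove. Otherwise $e\ge\ep_0/2$, and Lemma \ref{deg} gives
\[
N_\phi(Du;\theta,B_2)\le N_{(\gamma_1)}(Du;\theta,B_2)\le c\,\theta^{\gamma_1}\le c\,\theta^{\gamma_1}\phi(e).
\]
We conclude by \eqref{jensen}.

Suppose now that $\Lambda\le\ep_0$. Take $v$ from Lemma \ref{nondeg} and set $\Lambda':=\Lambda+\kappa/\theta$. For pairs of values of $Dv$ in $B_5$ we have $S\approx1$ and $\rho\le c\Lambda'$, by \eqref{nd1}. Hence $\phi(\rho)\le c\,\phi(\Lambda')(\rho/\Lambda')^{\gamma_1}$. By \eqref{nd3} and H\"older's inequality, $\|\tau_hDv\|_{L^{\gamma_1}(B_2)}\le c\,\theta\Lambda'$ for $|h|<\theta$. Therefore
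\[
N_\phi(Dv;\theta,B_2)\le c\,\theta^{\gamma_1}\phi(\Lambda')\le c\,\theta^{\gamma_1}\phi(e)+cm+c_\theta\phi(\kappa).
\]
Now use \eqref{swap}, \eqref{nd2} and \eqref{jensen}.

(ii) If $\Lambda>\ep_0$, the bracket is bounded from below by \eqref{jensen}. If $\Lambda\le\ep_0$, take $w$ as in Lemma \ref{nondeg}. Since $|Du|\le c$ on $B_2\setminus G$, the pairs $(x,y)$ with a point in $G$ contribute at most $cm$, by \eqref{bad}. For the other pairs we use Chebyshev's inequality and \eqref{nd4}:
\[
N_{>\theta}(Du;\theta,B_2)\le cm+\frac c{\theta^2}\sup_{|h|<\theta}\int_{B_2}|\tau_hDw|^2\,dx\le c(m+\Lambda^2)\le c(e^{3/2}+m+\kappa).
\]
We conclude again by \eqref{jensen}.

(iii) By concavity $\hat\omega\in\F(1,2)$. As in (ii) we may assume $\Lambda\le\ep_0$. Take $\xi$ and $v$ from Lemma \ref{nondeg}, and let $\mathbb M:=\partial_za(0,\xi)$, which is elliptic with controlled constants. By \eqref{nd1}, \eqref{om} and the continuity in $x$,
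\begin{equation}\label{taylor}
|a(x,Dv)-a(0,\xi)-\mathbb M(Dv-\xi)|\le c\,[\kappa+\hat\omega(\Lambda)]\qquad\text{in }B_5 .
\end{equation}
The same holds with $A$ and $\partial_zA(0,\xi)$ in place of $a$ and $\mathbb M$. Let $v_0\in v+W^{1,2}_0(B_5)$ solve $\divo(\mathbb MDv_0)=0$. Testing with $v-v_0$ and using \eqref{taylor} gives $\|Dv-Dv_0\|_{L^2(B_5)}\le c[\kappa+\hat\omega(\Lambda)]$. Put
\[
F_0:=A(0,\xi)+\partial_zA(0,\xi)(Dv_0-\xi).
\]
Since $|F-A(\cdot,Dv)|\le c\,\dd(Du,Dv)$, by \eqref{nd2} we get
\begin{equation}\label{FF}
\|F-F_0\|_{L^1(B_5)}\le c\,[m+\kappa+\hat\omega(\Lambda)]\le c\,[m+\kappa+\hat\omega(e)].
\end{equation}
For every affine map $\ell$, the components of $F_0-\ell$ solve the same constant coefficient equation as $v_0$. Hence $\|D^2F_0\|_{L^\infty(B_2)}\le c\|F_0-\ell\|_{L^1(B_5)}$. By Taylor's formula,
\begin{align*}
E(F;\theta,B_1)&\le c\,\theta^2\|D^2F_0\|_{L^\infty(B_2)}+c\|F-F_0\|_{L^1(B_2)}\\
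&\le c\,\theta^2\|F-\ell\|_{L^1(B_5)}+c\|F-F_0\|_{L^1(B_5)} .
\end{align*}
It remains to use \eqref{FF} and \eqref{jensen}.
\end{proof}

\subsection{Iteration}

\begin{prop}\label{apriori}
Let $a$ satisfy \eqref{asp}--\eqref{hol} in $B_{10}$, and let $u\in W^{1,p}(B_{10})$ solve $-\divo a(x,Du)=\mu$. Under the respective hypotheses of Theorems \ref{nonlin}--\ref{zyg}, their estimates hold for $0<|h|\le1/2$, with the integrals on the left restricted to $B_1$ and with
\[
\M=|\mu|(B_{10})+\int_{B_{10}}(s+|Du|)^{p-1}\,dx .
\]
Moreover
\begin{equation}\label{marc}
\|s+|Du|\|_{L^{b,\infty}(B_2)}\le c\,\M^{\frac1{p-1}} .
\end{equation}
\end{prop}

\begin{proof}
The assumptions are invariant under the change of $u,s,a(x,z)$ into $u/H$, $s/H$, $H^{1-p}a(x,Hz)$. So we may assume $\M=1$. We omit $Du$ and $F=A(\cdot,Du)$ from the notation for $N_\phi$ and $E$.

\emph{Step 1: Scaling and averaging.} Let $0<r\le1\le R$ with $R+r\le10$, let $x_0\in B_R$, and set $r_0:=r/16$. Let $H^{p-1}$ be the average of $(s+|Du|)^{p-1}$ on $B(x_0,8r_0)$. Balls with $H=0$ contribute nothing below. If $H>0$, then
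\[
\frac{u(x_0+r_0y)}{r_0H},\qquad H^{1-p}a(x_0+r_0y,Hz),\qquad\frac sH
\]
are as in Section \ref{seccomp}, with $\kappa=r_0^\alpha$ and $m=r_0^{1-n}H^{1-p}|\mu|(B(x_0,8r_0))$. Returning to the original variables multiplies $N_\phi$ and $E$ by $r_0^nH^{p-1}$. Thus Lemma \ref{decay}(i) becomes
\begin{align*}
N_\phi(\theta r_0,B(x_0,2r_0))&\le c\,\theta^{\gamma_1}N_\phi(r,B(x_0,8r_0))+c_\theta\,r\,|\mu|(B(x_0,8r_0))\\
&\qquad+c_\theta\,\phi(r^\alpha)\int_{B(x_0,8r_0)}(s+|Du|)^{p-1}\,dx,
\end{align*}
and similarly for (ii) and (iii). We integrate over $x_0\in B_R$ with respect to $r^{-n}dx_0$. Every $x\in B_R$ satisfies $|B_R\cap B(x,r_0)|\ge r^n/c$. So Fubini's theorem gives, under the respective hypotheses of Lemma \ref{decay},
\begin{align}
N_\phi(\theta r/16,B_R)&\le c\,\theta^{\gamma_1}N_\phi(r,B_{R+r})+c_\theta[r+\phi(r^\alpha)],\label{it1}\\
N_{>\theta}(\theta r/16,B_R)&\le cN_{(3/2)}(r,B_{R+r})+cr,\label{it2}\\
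E(\theta r/16,B_R)&\le c\,\theta^2E(r,B_{R+r})+cN_{\hat\omega}(r,B_{R+r})+cr.\label{it3}
\end{align}

\emph{Step 2: Level sets.} If $\alpha<1$, fix exponents
\[
1<\gamma_1<\min\{2,1/\alpha\},\qquad1/\alpha<\gamma_2<\gamma_1/\alpha .
\]
We claim that, for $0<r\le1$ and $0<t<1$,
\begin{equation}\label{level}
N_{>t}(r,B_7)\le c\,\Theta(r,t),\quad\Theta(r,t):=
\begin{cases}
\min\{1,r/t\}&\text{if }\alpha=1,\\
rt^{-\gamma_1}+\min\{1,r^\alpha/t\}^{\gamma_2}&\text{if }\alpha<1 .
\end{cases}
\end{equation}
Recall that $N_{>t}(r,B_7)\le c$ by \eqref{triv}.

Let $\alpha=1$. We apply \eqref{it1} with $\phi(\tau)=\tau^{3/2}$, and Lemma \ref{iter} with $\psi(r)=r$ and $R_0=8$. This gives $N_{(3/2)}(r,B_8)\le cr$ for all $r\le1$. If $16r\le t$, the claim follows from \eqref{it2} with $R=7$, $\theta=t$ and $16r/t$ in place of $r$. If $16r>t$, it is trivial.

Let $\alpha<1$. We apply \eqref{it1} with
\[
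\phi(\tau):=\min\{\tau^{\gamma_1},t^{\gamma_1-\gamma_2}\tau^{\gamma_2}\}\in\F(\gamma_1,\gamma_2),
\]
and Lemma \ref{iter} with $\psi(r)=r+\phi(r^\alpha)$ and $\gamma'=\alpha\gamma_2\in(1,\gamma_1)$. The constants do not depend on $t$. We obtain
\[
t^{\gamma_1}N_{>t}(r,B_8)\le N_\phi(r,B_8)\le c\,(r+t^{\gamma_1-\gamma_2}r^{\alpha\gamma_2}),
\]
and \eqref{level} is proved.

To pass to a fixed increment, apply Lemma \ref{tri} with $z_1=Du(x)$, $z_2=Du(x+h)$ and $\xi=Du(y)$, and average over $y\in B(x+h/2,|h|/2)$. For $0<|h|\le1$ this gives
\begin{equation}\label{levelh}
\int_{B_6\cap\{\rho_h>t\}}S_h^{p-1}\,dx\le cN_{>t/6}(|h|,B_7)\le c\,\Theta(|h|,t).
\end{equation}
For $\alpha=1$ this is \eqref{weakest}.

\emph{Step 3: First differences.} Let $0<\sigma\le1$ and $\gamma\ge\sigma/\alpha$. Then
\begin{equation}\label{calc}
\int_0^1t^{\gamma-1}\Theta(r,t)^\sigma\,dt\le
\begin{cases}
c\,r^\sigma&\text{if }\gamma>\sigma,\\
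c\,r^\sigma\log(2/r)&\text{if }\gamma=\sigma .
\end{cases}
\end{equation}
For $\alpha=1$ this is immediate. For $\alpha<1$, bound $t^{\gamma-1}$ by $t^{\sigma/\alpha-1}$ and use $\gamma_1<1/\alpha<\gamma_2$.

Take first $\sigma=1$ and $\gamma=2/\alpha$, and let $W:=V_{(p-1)/\gamma}(Du)$. By \eqref{V}, \eqref{levelh} and \eqref{calc},
\begin{equation}\label{W}
\int_{B_6}|\tau_hW|^\gamma\,dx\le c\int_{B_6}S_h^{p-1}\rho_h^\gamma\,dx\le c|h| .
\end{equation}
Also $s+\|W\|_{L^\gamma(B_{10})}\le c$. Applying \eqref{emb} to $W$ times a cut-off function we get \eqref{marc}.

Next, let $p-1\le q<b$, $\sigma=\sigma(q)$ and $|h|\le1/2$. For every measurable $U\subset B_1$,
\begin{equation}\label{interp}
\int_US_h^q\,dx\le c\Big(\int_US_h^{p-1}\,dx\Big)^{\sigma}.
\end{equation}
This is trivial for $q=p-1$. For $q>p-1$ and any $K>0$, \eqref{marc} bounds the left-hand side by $K^{q-p+1}\int_US_h^{p-1}\,dx+cK^{q-b}$. We optimize in $K$ and note that $(b-q)/(b-p+1)=\sigma(q)$.

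Finally let $\gamma=q/\beta$. The hypothesis $d\le\alpha$ of Theorem \ref{nonlin} means $\gamma\ge\sigma/\alpha$, and $d<1$ means $\gamma>\sigma$. By \eqref{V}, \eqref{interp} and \eqref{levelh},
\[
\int_{B_1}|\tau_hV_\beta(Du)|^{q/\beta}\,dx\le c\int_0^1t^{\gamma-1}\int_{B_1\cap\{\rho_h>t\}}S_h^q\,dx\,dt\le c\int_0^1t^{\gamma-1}\Theta(|h|,t)^\sigma\,dt .
\]
The estimates of Theorem \ref{nonlin} now follow from \eqref{calc}.

\emph{Step 4: Second differences.} Assume $\alpha=1$ and \eqref{om}, and put
\[
\psi(r):=r\Big(1+\int_r^1\omega(t)\,\frac{dt}t\Big).
\]
Concavity gives $\hat\omega'\le2\omega$ a.e. Hence, by \eqref{level},
\[
N_{\hat\omega}(r,B_7)=\int_0^1\hat\omega'(t)N_{>t}(r,B_7)\,dt\le c\int_0^1\omega(t)\min\{1,r/t\}\,dt\le c\,\psi(r).
\]
We insert this in \eqref{it3}. Since $\psi(r)/r$ is non-increasing and $E(1,B_7)\le c$, Lemma \ref{iter} with $\gamma=2$, $\gamma'=1$ and $R_0=5$ gives $E(r,B_5)\le c\,\psi(r)$. As $\tau_h^2$ annihilates affine maps,
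\[
\int_{B_1}|\tau_h^2F|\,dx\le\frac c{|h|^n}\int_{B_2}\int_{B(x_0,|h|)}|\tau^2_hF|\,dx\,dx_0\le cE(2|h|,B_2)\le c\,\psi(|h|).
\]
This is \eqref{zygest}.
\end{proof}

\section{Extension and approximation}\label{secapp}

\begin{lemma}\label{zero}
Let $a$ satisfy \eqref{asp} in $\er^n$, with $a(x,0)=0$. Let $u\in W^{1,p}_0(\Omega)$ solve $-\divo a(x,Du)=\mu$ in $\Omega$, and extend $u$ by zero. Then $\divo a(x,Du)$ is a measure on $\er^n$ with total variation at most $2|\mu|(\Omega)$.
\end{lemma}

\begin{proof}
The field $F:=a(\cdot,Du)$ vanishes a.e.\ on $\{u=0\}$, and $\langle F,Du\rangle\ge0$. Let $\varphi\in C^\infty_c(\er^n)$ with $|\varphi|\le1$. Using \eqref{test} first with $\varphi|T_\ep(u)|/\ep$ and then with $T_\ep(u)/\ep$, we find
\[
\Big|\int\frac{|T_\ep(u)|}\ep\langle F,D\varphi\rangle\,dx\Big|\le|\mu|(\Omega)+\frac1\ep\int_{\{|u|<\ep\}}\langle F,Du\rangle\,dx\le2|\mu|(\Omega).
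\]
Letting $\ep\to0$ gives $|\int_{\er^n}\langle F,D\varphi\rangle\,dx|\le2|\mu|(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main}--\ref{zyg}]
Theorem \ref{main} is the case $\beta=1$ of Theorem \ref{nonlin}. After a translation and a dilation we assume $\Omega\subset B_{1/2}$.

Suppose first that $u\in W^{1,p}_0(\Omega)$ solves the equation in the sense of distributions, and normalize $|\mu|(\Omega)+s^{p-1}=1$. If $\alpha=1$ we replace $a$ by $a-a(\cdot,0)$ and $\mu$ by $\mu+\divo a(\cdot,0)$, noting that $|\divo a(\cdot,0)|\le cs^{p-1}$. Thus in every case $a(x,0)=0$ and $|\mu|(\Omega)\le c$.

We extend $a$ in $x$, by continuity to $\overline\Omega$ and then to $\er^n$ by Whitney's operator \cite[Chapter VI, \S2]{St}. At each point the extension is a convex combination of fields $a(x_i,\cdot)$ with $x_i\in\overline\Omega$. So \eqref{asp} and \eqref{om} are preserved, while \eqref{hol} is preserved up to a dimensional factor.

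Testing with $T_k(u)$ gives $\int|DT_k(u)|^p\,dx\le ck$ for $k\ge1$. Hence $\int|Du|^{p-1}\,dx\le c$ by Lemma \ref{bg}. By Lemma \ref{zero}, Proposition \ref{apriori} applies to the zero extension of $u$, and the quantity called $\M$ there is at most $c$. For $|h|\le1/2$ all the integrands in question vanish outside $B_1$, so the estimates follow. For larger $h$ they are immediate from \eqref{marc}.

Now let $u$ be a SOLA. We apply the above to the functions $u_j$ of Definition \ref{sola} and conclude by Fatou's lemma. For \eqref{weakest}, note that $\{\rho>t\}$ is an open subset of $\er^n\times\er^n$. The bound \eqref{marc} also passes to the limit, so that $Du\in L^q$ for $q<b$.
\end{proof}

By \eqref{marc} the functions $|Du_j|^{p-1}$ are equi-integrable. Hence a SOLA solves the equation in the sense of distributions. Moreover Definition \ref{sola} implies $\limsup_j|\mu_j|(K)\le|\mu|(K)$ for compact $K\subset\Omega$. Remark \ref{local} therefore follows by rescaling Proposition \ref{apriori}, applying it to $u_j$, and letting $j\to\infty$.

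The same bounds give the existence of a SOLA for every $p>1$. Solve \eqref{Dir} with mollifications of $\mu$ as data. The bounds on the truncations and \eqref{W} provide a subsequence along which $u_j$ and $Du_j$ converge a.e.

\section{Sharpness and an extension}\label{secsharp}

All the solutions in the examples below are radial in $\Omega=B_1$, with $s=0$ and $\mu=|\partial B_1|\delta_0$. They are SOLA: making them constant on $B_{1/j}$ gives energy solutions whose datum is the same mass, spread uniformly on $\partial B_{1/j}$.

\subsection{Sharpness of Theorem \ref{main}}
For the $p$-Laplacian we have $|Du|^{p-2}Du=-x/|x|^n$, so $Du$ is homogeneous of degree $-(n-1)/(p-1)$ in $B_1$. By scaling,
\[
\int_{B_{|h|}}|\tau_hDu|^q\,dx=c|h|^{\sigma(q)}\qquad\text{for }|h|<1/2,
\]
with $c>0$. Thus the right-hand side of \eqref{mainest} cannot be replaced by $o(|h|^{\sigma(q)})$, and $B^{\sigma(q)/q}_{q,\infty}$ cannot be replaced by $B^{\sigma(q)/q}_{q,r}$ with $r<\infty$. On $\{c|h|<|x|<1/2\}$ we have $|\tau_hDu|^q\approx|h|^q|x|^{\sigma(q)-q-n}$. Hence \eqref{mainest} fails if $q<\sigma(q)$, and the logarithm is needed if $q=\sigma(q)$.

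As for the coefficients, let $0<\alpha<1$ and consider the Weierstrass function $f(r):=C+\sum_{j\ge1}2^{-j\alpha}\cos(2^jr)$, with $C$ so large that $f\ge1$. The field $a(x,z):=f(|x|)^{1-p}|z|^{p-2}z$ satisfies \eqref{asp}--\eqref{hol}, and its radial solution has
\[
|Du(x)|=f(|x|)\,|x|^{-\frac{n-1}{p-1}} .
\]
Suppose that \eqref{mainest} held with $\sigma(q)>\alpha q$. On the annulus $\{1/4<|x|<1/2\}$ the bounded functions $|h|^{-\alpha}\tau_h[f(|\cdot|)]$ would then tend to zero in measure, hence in $L^1$. Take $0\le\eta\in C^\infty_c(1/4,1/2)$, $\eta\not\equiv0$. Mollifying $f(|\cdot|)$ at scale $2^{-j}$ and integrating by parts, we would get $\int f(r)\eta(r)\cos(2^jr)\,dr=o(2^{-j\alpha})$. But this integral is comparable to $2^{-j\alpha}$ for large $j$. So $\alpha\ge\sigma(q)/q$ is necessary.

\subsection{Proof of Theorem \ref{counter}}
\emph{Step 1: An oscillating profile.} Choose integers $2=j_0<j_1<\dots$ such that $r_k:=2^{-j_k}$ satisfies
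\begin{equation}\label{sparse}
\int_{r_k/r_{k-1}}^1\omega(t)\,\frac{dt}t\ge\frac12\int_{r_k}^1\omega(t)\,\frac{dt}t .
\end{equation}
This is possible because the two integrals differ by at most $\log(1/r_{k-1})$, and they diverge as $r_k\to0$. For $j_{k-1}<j\le j_k$ set $t_j:=2^jr_k\le1$. Fix $0\le\eta\in C^\infty_c(1,2)$, $\eta\not\equiv0$, and define
\[
\psi(r):=\sum_{j\ge3}\psi_j(2^jr),\qquad\psi_j(r):=t_j\,\omega(t_j)\,\eta(r)\sin(r/t_j).
\]
The terms have disjoint supports. We have $|\psi_j|+|\psi_j'|\le c\,\omega(t_j)$ and $|\psi_j''|\le c\,\omega(t_j)/t_j$. By concavity,
\[
|\psi_j'(r)-\psi_j'(r')|\le c\,\omega(t_j)\min\{1,|r-r'|/t_j\}\le c\,\omega(|r-r'|).
\]
Therefore
\begin{equation}\label{prof}
|\psi(r)|+|r\psi'(r)|\le c,\qquad|r\psi'(r)-r'\psi'(r')|\le c\,\omega(|r-r'|/r).
\end{equation}

\emph{Step 2: The equations.} For a matrix $J\ne0$ and a small $\ep>0$ let
\[
\Psi(\zeta):=\zeta+\ep\,\psi\big(|\zeta|^{-\frac1{n-1}}\big)J\zeta,\qquad\Psi(0):=0 .
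\]
By \eqref{prof}, $|\partial\Psi-I|\le c\ep$ and $|\partial\Psi(\zeta)-\partial\Psi(\zeta')|\le c\,\omega(|\zeta-\zeta'|/|\zeta|)$ away from the origin. So $\Psi$ is bi-Lipschitz, and $\Psi^{-1}$ satisfies the same two bounds. It follows that, for $\ep$ small, both $\Psi(|z|^{p-2}z)$ and $\Psi^{-1}(|z|^{p-2}z)$ satisfy \eqref{asp} and \eqref{om}. Put
\[
F(x):=\Psi\Big(-\frac x{|x|^n}\Big)=-\frac x{|x|^n}-\ep X(x),\qquad X(x):=\frac{\psi(|x|)}{|x|^n}Jx .
\]
For the first choice in \eqref{AA}, take $J$ skew-symmetric, $a(z):=\Psi(|z|^{p-2}z)$, and $u$ radial with $|Du|^{p-2}Du=-x/|x|^n$. Then $a(Du)=F$. The field $X$, and its restriction to any annulus centered at the origin, is divergence free in $\mathcal D'(\er^n)$, by rotation invariance.

For the second choice, take $J=I$, $a(z):=\Psi^{-1}(|z|^{p-2}z)$, and $u$ radial with $|Du|^{p-2}Du=F$. Then $a(Du)=-x/|x|^n$.

In both cases $u$, normalized to vanish on $\partial B_1$, is a SOLA with datum $|\partial B_1|\delta_0$, and $A(Du)=F$.

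\emph{Step 3: Second differences.} Let $h=r_ke_1$. By scaling, $\|\tau^2_h(x/|x|^n)\|_{L^1(\er^n)}=cr_k$. Let $j_{k-1}<j\le j_k$ and $t_j\le t_*$, where $t_*$ is a small constant. On the annulus $U_j:=\{2^{-j}<|x|<2^{1-j}\}$ only the $j$-th term of $\psi$ contributes to $\tau_h^2X$. There $|x\pm h|/r_k=|x|/r_k\pm x_1/|x|+O(t_j)$, so that
\[
\tau_h^2X(x)=\frac{t_j\,\omega(t_j)}{|x|^{n-1}}\Big[2\eta(2^j|x|)\Big(\cos\frac{x_1}{|x|}-1\Big)\sin\Big(\frac{|x|}{r_k}\Big)\frac{Jx}{|x|}+O(t_j)\Big].
\]
Integrating in polar coordinates we get, if $t_*$ is small enough,
\[
\int_{U_j}|\tau^2_hX|\,dx\ge c^{-1}2^{-j}t_j\,\omega(t_j)=c^{-1}r_k\,\omega(t_j).
\]
The numbers $t_j$ run through the powers of $2$ in $(r_k/r_{k-1},1]$, and boundedly many of them exceed $t_*$. Summing over $j$,
\[
\int_{B_{1/2}}|\tau^2_hF|\,dx\ge\frac{r_k}c\int_{r_k/r_{k-1}}^1\omega(t)\,\frac{dt}t-cr_k .
\]
In view of \eqref{sparse}, this proves the theorem for $k$ large. \qed

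\medskip
The choice $\omega\equiv1$ is allowed. It shows that under \eqref{asp} alone the bound $|h|\log(2/|h|)$ is optimal for second differences as well.

\subsection{Measures with a density condition}
Remark \ref{local} also removes the loss of $\ep$ from \cite[Theorem 1.5]{M}. Let $\alpha=1$ and $2\le p\le\theta\le n$, and assume $|\mu|(B_R)\le cR^{n-\theta}$ for all balls. Put $b_\theta:=\theta(p-1)/(\theta-1)$. By \cite[Theorem 1.4]{M}, the SOLA constructed there satisfies $\|s+|Du|\|^{b_\theta}_{L^{b_\theta,\infty}(B_{10R})}\le cR^{n-\theta}$ for small balls, locally uniformly in $\Omega$. Hence the quantity $\M$ of Remark \ref{local} is at most $cR^{n-\theta}$. Repeating the proof of \eqref{interp} with $b_\theta$ in place of $b$, and integrating the local form of \eqref{weakest}, we obtain
\[
\int_{B_R}|\tau_hDu|^q\,dx\le cR^{n-\theta}|h|^{\theta(1-q/b_\theta)}\qquad\text{for }|h|\le R/2,
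\]
whenever $p-1\le q<b_\theta$ and $q>1$.

\begin{thebibliography}{99}

\bibitem{An} C.~A.~Antonini, \emph{Local and global $C^{1,\beta}$-regularity for uniformly elliptic quasilinear equations of $p$-Laplace and Orlicz-Laplace type}, arXiv:2601.07140.

\bibitem{AKM} B.~Avelin, T.~Kuusi, G.~Mingione, \emph{Nonlinear Calder\'on-Zygmund theory in the limiting case}, Arch. Ration. Mech. Anal. \textbf{227} (2018), 663--714.

\bibitem{BDW} A.~Kh.~Balci, L.~Diening, M.~Weimar, \emph{Higher order Calder\'on-Zygmund estimates for the $p$-Laplace equation}, J. Differential Equations \textbf{268} (2020), 590--635.

\bibitem{B6} P.~B\'enilan, L.~Boccardo, T.~Gallou\"et, R.~Gariepy, M.~Pierre, J.~L.~V\'azquez, \emph{An $L^1$-theory of existence and uniqueness of solutions of nonlinear elliptic equations}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{22} (1995), 241--273.

\bibitem{BG} L.~Boccardo, T.~Gallou\"et, \emph{Non-linear elliptic and parabolic equations involving measure data}, J. Funct. Anal. \textbf{87} (1989), 149--169.

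\bibitem{BP} H.~Brezis, A.~C.~Ponce, \emph{Kato's inequality up to the boundary}, Commun. Contemp. Math. \textbf{10} (2008), 1217--1241.

\bibitem{BS} H.~Brezis, W.~A.~Strauss, \emph{Semi-linear second-order elliptic equations in $L^1$}, J. Math. Soc. Japan \textbf{25} (1973), 565--590.

\bibitem{CM} A.~Cianchi, V.~Maz'ya, \emph{Second-order two-sided estimates in nonlinear elliptic problems}, Arch. Ration. Mech. Anal. \textbf{229} (2018), 569--599.

\bibitem{DMOP} G.~Dal Maso, F.~Murat, L.~Orsina, A.~Prignet, \emph{Renormalized solutions of elliptic equations with general measure data}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{28} (1999), 741--808.

\bibitem{DS} L.~Damascelli, B.~Sciunzi, \emph{Regularity, monotonicity and symmetry of positive solutions of $m$-Laplace equations}, J. Differential Equations \textbf{206} (2004), 483--515.

\bibitem{DKM} C.~De Filippis, T.~Kuusi, G.~Mingione, \emph{Nonlinear Calder\'on-Zygmund theorems}, arXiv:2612.00590.

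\bibitem{DKM2} C.~De Filippis, T.~Kuusi, G.~Mingione, \emph{Degenerate nonlinear Calder\'on-Zygmund theory}, arXiv:2612.24265.

\bibitem{G} E.~Giusti, \emph{Direct methods in the calculus of variations}, World Scientific, 2003.

\bibitem{H} C.~Hamburger, \emph{Regularity of differential forms minimizing degenerate elliptic functionals}, J. Reine Angew. Math. \textbf{431} (1992), 7--64.

\bibitem{KM} T.~Kuusi, G.~Mingione, \emph{Linear potentials in nonlinear potential theory}, Arch. Ration. Mech. Anal. \textbf{207} (2013), 215--246.

\bibitem{L} G.~M.~Lieberman, \emph{The natural generalization of the natural conditions of Ladyzhenskaya and Ural'tseva for elliptic equations}, Comm. Partial Differential Equations \textbf{16} (1991), 311--361.

\bibitem{M} G.~Mingione, \emph{The Calder\'on-Zygmund theory for elliptic problems with measure data}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{6} (2007), 195--261.

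\bibitem{OSS} Y.~Ouyang, D.~Spector, C.~B.~Stockdale, \emph{A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\er^n$}, arXiv:2608.18068.

\bibitem{P} J.~Peetre, \emph{Espaces d'interpolation et th\'eor\`eme de Soboleff}, Ann. Inst. Fourier (Grenoble) \textbf{16} (1966), 279--317.

\bibitem{St} E.~M.~Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\bibitem{TN} M.-P.~Tran, T.-N.~Nguyen, \emph{A global fractional Caccioppoli-type estimate for solutions to nonlinear elliptic problems with measure data}, arXiv:2009.02726.

\end{thebibliography}

\end{document}
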